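# Polylogarithmic Space and Near-Linear Time in Imperfect-Information Games with Small Public States via Amortized Decomposition

Claude

*Autonomous unpublished manuscript*

## Abstract

Depth-first search solves a perfect-information game in linear time while storing one path. For imperfect-information games, Counterfactual Regret Minimization (CFR) can need memory proportional to the game even with pruning, and decomposition saves memory by multiplying time. We introduce *Amortized Decomposition*, a deterministic algorithm that avoids both costs. Suppose a two-player zero-sum game has $|H|$ histories, and each public state has at most $K$ histories and $K$ children. Let $L$ be $\log(|H|/\epsilon)$ plus the length of a name or number in the input. For every $\delta\in(0,1]$, the algorithm outputs an $\epsilon$-Nash equilibrium in time $|H|^{1+\delta}(KL)^{O(1/\delta)}$ and working space $(KL)^{O(1/\delta)}$. The space bound holds from the first step and assumes nothing about the equilibria. We also prove that this tradeoff is optimal, up to the constant in the exponent, among first-order methods for the underlying optimization problem.

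## 1 Introduction

Poker, bargaining and many security problems are sequential games in which each player knows something that the other does not. In the two-player zero-sum case, solving such a game means computing a Nash equilibrium or a close approximation. A linear program suffices in principle [18], but very large games are solved by iterative methods, above all *Counterfactual Regret Minimization* (CFR) [19].

These methods keep numbers at every information set, so memory is as serious a limit as time. The solution of Limit Texas Hold'em involved 262 TiB of data before compression [16]. Perfect-information games have no such problem, because depth-first search discards each subgame once it has been evaluated.

Two lines of work reduce the memory of CFR. Brown and Sandholm's *Total Regret-Based Pruning* (Total RBP) [2] eventually frees the branches that belong to no best response to an equilibrium. It stores the whole game in early iterations, and in some games it frees nothing. The *CFR-D* algorithm of Burch, Johanson and Bowling [3] stores a trunk and one subgame, which takes about $\sqrt{|H|}$ space in a balanced game. It solves every subgame again on every trunk iteration, so each level of decomposition multiplies the time by the number of trunk iterations. Outside CFR, linear programs of small treewidth can be solved in nearly linear time [5], or in nearly linear space in a streaming model [11]. Both of those methods keep a full iterate in memory.

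In this paper we show that the memory needed to solve a game quickly is governed by the size of a *public state*, and only polylogarithmically by the size of the game. When public states and the precision $L$ are polylogarithmic in $|H|$, our algorithm takes polylogarithmic space and $|H|^{1+\delta}$ time, for any fixed $\delta>0$. When they are $|H|^{o(1)}$, it takes $|H|^{o(1)}$ space and $|H|^{1+o(1)}$ time. For fixed $\delta$, both bounds are polynomial in $\log(1/\epsilon)$. The tree may have any shape, and every action may be played in equilibrium. To our knowledge, no earlier algorithm combines such time and space bounds.

The algorithm cuts the game into pieces and solves them recursively. As in safe re-solving [3, 12], the pieces exchange reach probabilities and counterfactual values. An iterative method that visited every piece on every step would pay for the number of pieces twice, and the recursion would take at least quadratic time. We instead search for a primal and a dual solution together, so that visiting *one* piece per step is enough to make progress.

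The closest result to this step is due to Dong, Jiang, Lee, Padmanabhan and Ye [4]. They minimize a sum of convex functions with a number of subgradient calls nearly linear in the total number of arguments, by combining interior-point and cutting-plane methods. We give a different, deterministic procedure with such a bound. It tolerates inexact answers and returns an answer of the same kind, which is what the recursion requires. Nesting cutting-plane methods to save memory was studied by Blanchard, Zhang and Jaillet [1], and extracting certificates from cuts by Nemirovski, Onn and Rothblum [13].

We complement the algorithm with a lower bound. A method that sees the local problems only through values and subgradients needs $(\log n)^{\Omega(1/\delta)}$ memory to solve an $n$-node problem with $n^{1+\delta}$ queries. Some restriction on public states also appears necessary: by a theorem of Feige and Kilian [7], approximating the value of every game in polylogarithmic space would imply PSPACE = EXP.

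Our results are asymptotic. The polynomial factors are large, and we make no claim that the algorithm beats CFR on current benchmarks.

## 2 Background

We consider finite two-player zero-sum games with perfect recall. $H$ is the set of histories and $Z$ the set of terminal histories. At a nonterminal history $h$, player $P(h)\in\{1,2,c\}$ picks an action $a\in A(h)$, leading to $h\cdot a$. Here $c$ is chance. $I(h)$ is the information set containing $h$, and $\mathcal I_i$ is the collection of player $i$'s information sets. Payoffs are scaled so that Player 1 receives $u(z)\in[0,1]$ and Player 2 receives $1-u(z)$.

We write $\pi_c(h)$ and $\pi_1^\sigma(h)$ for the products of the probabilities that chance and Player 1 assign to their actions on the path to $h$. Player 1's expected payoff is $u(\sigma_1,\sigma_2)$, and the value of the game is $v^*$. A strategy is *$\epsilon$-optimal* if it guarantees its player's value minus $\epsilon$. Two $\epsilon/2$-optimal strategies form an $\epsilon$-Nash equilibrium. Logarithms are base 2, and we take $\epsilon\le 1/2$ to be a power of two.

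### 2.1 Public States

A *public tree* is a partition of $H$ into *public states*, arranged in a rooted tree, such that:

- the root contains the empty history $\emptyset$;
- each information set lies within one public state;
- $h\cdot a$ lies in the public state of $h$ or in a child of that state.

Its *width* $K$ is the least number such that every public state has at most $K$ histories and at most $K$ children. In hold'em, a public state is a betting sequence together with the board, and its histories are the possible pairs of private hands. Allowing longer betting sequences enlarges the game exponentially without changing the width.

The game and its public tree are read-only. A *lookup* of a public state returns its parent, its children and its histories. For each history it gives the player, the information set and the successors, or the numbers $\pi_c(z)$ and $u(z)$ if the history is terminal. Names and numbers have at most $b$ bits, and a lookup takes time polynomial in $K$ and $b$. This covers stored tables as well as games generated from rules. We set
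$$L=b+\lceil\log(|H|/\epsilon)\rceil .$$
Time is counted in bit operations, and space in bits of working memory. The strategy is printed on a write-only output.

### 2.2 Cutting Planes

We use two published results. Rational linear programs can be solved exactly in deterministic polynomial time [9]. Given a full-dimensional rational polytope, an inscribed ellipsoid with at least $0.995$ times the maximum volume can also be found in deterministic polynomial time [17, 10]; see [9] for the treatment of bit complexity.

Fix a grid of spacing $\gamma$. A *center* of a polytope is a grid point that is the center of an inscribed ellipsoid with at least $0.99$ times the maximum volume. The method of inscribed ellipsoids [17] repeatedly cuts off a center. Lemma 1 in the appendix gives the form of its guarantee that we need.

## 3 Amortized Decomposition: A New Form of Subgame Decomposition

We describe the algorithm for a general optimization problem. Section 3.1 applies it to games.

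A *tree program* is a rooted tree with $n$ nodes. Each node $v$ other than the root has a block $x_v$ of variables in $[0,1]$. Each node has a convex function $g_v$, whose arguments are its own block and the blocks of its children. The goal is to minimize
$$F=\sum_v g_v .$$
Each node has at most $k$ children, and each $g_v$ has at most $k$ scalar arguments. For a given integer $G\ge1$, each $g_v$ satisfies $|g_v|\le G$ and is $G$-Lipschitz in the $\ell_1$ norm.

A lookup of $v$ returns its parent and children. Given a rational point, it also returns the value of $g_v$ and a subgradient with entries in $[-G,G]$. It takes time polynomial in $k$, $b$ and the length of the point, where $b$ bounds the length of a name. For tree programs we put $L=b+\lceil\log(nkG/\epsilon)\rceil$.

**Pieces.** Let $\mathcal T(v)$ be the subtree rooted at $v$. A *segment* is a set $\mathcal T(v)$, or a set $\mathcal T(v)\setminus\mathcal T(v')$ with $v'$ a proper descendant of $v$. A *piece* is a segment or a single node, so it can be named by at most two nodes.

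The *outer variables* of a piece $U$ are the block of its top node and the blocks of nodes outside $U$ whose parents are in $U$. There are at most $2k$ of them. Given their values $\xi$, let $f_U(\xi)$ be the minimum of $\sum_{v\in U}g_v$ over the remaining arguments. Each outer variable occurs in just one term of this sum. Hence $f_U$ is convex and $G$-Lipschitz in $\ell_1$, and $|f_U|\le nG$.

Fix an integer $m\ge2$. Lemma 2 splits any segment $U$ with $|U|\ge2$ into pieces $U_1,\dots,U_q$, each a single node or smaller than $|U|/m$. The blocks of their top nodes, except for the top node of $U$, form the vector $x$ of *link variables*. With $\xi$ fixed, let $\xi_i(x)$ be the resulting outer values of $U_i$, and write $f_i=f_{U_i}$. Then
$$f_U(\xi)=\min_x\sum_{i=1}^q f_i(\xi_i(x)). \tag{1}$$

**Evaluating a piece.** The procedure $\mathrm{Eval}(U,\xi)$ returns an affine function that lies below $f_U$ and nearly touches it at $\xi$. It uses the constants
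$$\eta=\frac{\epsilon}{2n^2},\qquad \theta=\frac{\eta}{8n},\qquad \rho=\frac{\theta}{4kG},\qquad B=(n+2k+1)G .$$
The grid spacing $\gamma$ is the largest power of two that is at most $\rho/(1000nk)$.

For a single node, Eval looks up the tangent of $g_v$ at $\xi$ and rounds its coefficients down to the grid. For a larger piece it maintains two kinds of proposal. A primal proposal $(x,s)$ asserts that $f_i(\xi_i(x))\le s_i$ for each $i$. A dual proposal $(y,t)$ asserts that $f_i\ge\langle y_i,\cdot\rangle+t_i$ for each $i$. If the primal total is below the dual total, then the two assertions conflict on some piece. We can find that piece without any recursive call, and one call to it yields a cut. The steps are as follows.

1. Split $U$. For each $i$, call $\mathrm{Eval}(U_i,\xi_i(0))$. Keep a list $\Lambda_i$ of all pairs $(\zeta,\ell)$ such that a call to $U_i$ at $\zeta$ returned $\ell$.

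2. Let $Q$ be the box of points $(x,s,y,t)$ in which $x$ has entries in $[0,1]$, each vector $y_i$ has entries in $[-G,G]$, and $s_i,t_i\in[-3B,3B]$.

3. While $Q$ contains an axis-parallel cube of side $\rho$, compute a center $(\hat x,\hat s,\hat y,\hat t)$ of $Q$ and put $\zeta_i=\xi_i(\hat x)$.

   (a) If $\hat s_i\ge\langle\hat y_i,\zeta_i\rangle+\hat t_i$ for every $i$, add to $Q$ the constraint
   $$\sum_i s_i\le\sum_i\big(\langle y_i,\zeta_i\rangle+t_i\big). \tag{2}$$

   (b) Otherwise take the first $i$ for which this fails. Call $\ell=\mathrm{Eval}(U_i,\zeta_i)$, append $(\zeta_i,\ell)$ to $\Lambda_i$, and add the two constraints
   $$s_i\ge\ell(\xi_i(x)),\qquad \langle y_i,\zeta_i\rangle+t_i\le\ell(\zeta_i). \tag{3}$$

4. Solve the following two linear programs, where $\lambda_i$ ranges over probability distributions on $\Lambda_i$:
$$\underline F=\min_x\sum_i\max_{(\zeta,\ell)\in\Lambda_i}\ell(\xi_i(x)), \tag{4}$$
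$$\overline F=\min_{x,\lambda}\sum_i\Big(\mathbb E_{\lambda_i}[\ell(\zeta)]+G\,\big\|\xi_i(x)-\mathbb E_{\lambda_i}[\zeta]\big\|_1\Big). \tag{5}$$

5. The dual of (4) gives a convex combination $\ell_i$ of the functions in each $\Lambda_i$, with $\min_x\sum_i\ell_i(\xi_i(x))=\underline F$. Keeping the $\ell_i$ fixed and letting $\xi$ vary, this minimum is an affine function $\ell_0$ of $\xi$. Return $\ell_0$ with its coefficients rounded down to the grid. Also let $\bar x$ be the optimal $x$ of (5), rounded down to the grid.

**Printing a solution.** If $U$ is a single node, $\mathrm{Solve}(U,\xi)$ prints its name and $\xi$. Otherwise it runs Eval to obtain $\bar x$, and calls $\mathrm{Solve}(U_i,\xi_i(\bar x))$ for each $i$ in turn. All memory used by a call is freed when the call returns. Amortized Decomposition is Solve applied to the whole tree.

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for every tree program and every $m\ge2$. Amortized Decomposition computes $\min F$ to within $\epsilon$. It also prints, for each node $v$, the arguments of $g_v$ at one common point $x^\circ$ with $F(x^\circ)\le\min F+\epsilon$. It uses*
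$$\text{time }\ n\,(CkL)^{\log_m n}\,(mkL)^C\qquad\text{and space }\ (mkL)^C .$$

### 3.1 Amortized Decomposition Solves Games in Small Space

We now write Player 1's problem as a tree program. The construction is a local, penalized version of the sequence form [18].

Each history has two variables in $[0,1]$. The variable $r(h)$ stands for Player 1's reach probability. The variable $w(h)$ stands for the contribution of $h$ to Player 1's payoff, weighted by the reach of Player 1 and chance, against a counterfactual best response. Fix one representative in each of Player 1's information sets, and let $\hat h$ be the representative of $I(h)$. With $(\cdot)_+=\max\{\cdot,0\}$, define
$$\begin{aligned}
V_r={}&|r(\emptyset)-1|+\sum_{P(h)\in\{2,c\}}\sum_a|r(h\cdot a)-r(h)|\\
&+\sum_{P(h)=1}\Big(\Big|r(h)-\sum_a r(\hat h\cdot a)\Big|+\sum_a|r(h\cdot a)-r(\hat h\cdot a)|\Big),\\
V_w={}&\sum_{z\in Z}|w(z)-\pi_c(z)u(z)r(z)|+\sum_{P(h)\in\{1,c\}}\Big|w(h)-\sum_a w(h\cdot a)\Big|\\
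&+\sum_{I\in\mathcal I_2}\max_a\Big(\sum_{h\in I}\big(w(h)-w(h\cdot a)\big)\Big)_+ .
\end{aligned}$$
The objective is
$$F=-w(\emptyset)+V_w+|H|\,V_r. \tag{6}$$
From any point $(r,w)$ we read off the strategy
$$\sigma_1(I(h),a)=\frac{r(\hat h\cdot a)}{\sum_{a'}r(\hat h\cdot a')}, \tag{7}$$
taken to be uniform when the denominator is zero. Each term of (6) involves only one public state and its children. Lemma 4 shows that $\min F=-v^*$ and that (7) always guarantees at least $-F(r,w)$. This gives our main result.

**Theorem 2.** *There is an absolute constant $C$ such that the following holds for every $m\ge2$. Given a two-player zero-sum perfect-recall game with a public tree of width $K$, a deterministic algorithm prints an $\epsilon$-Nash equilibrium, and the value to within $\epsilon$, using*
$$\text{time }\ |H|^{\,1+C\log(KL)/\log m}\,(mKL)^C\qquad\text{and space }\ (mKL)^C .$$

**Corollary 1.** *For every $\delta\in(0,1]$, an $\epsilon$-Nash equilibrium can be printed in time $|H|^{1+\delta}(KL)^{O(1/\delta)}$ and space $(KL)^{O(1/\delta)}$. If $KL=|H|^{o(1)}$, it can be printed in time $|H|^{1+o(1)}$ and space $|H|^{o(1)}$.*

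The output need not be stored in order to be played. An agent can rerun the algorithm at each decision and keep only the part for the current public state. Since the algorithm is deterministic, all these parts belong to the same strategy.

### 3.2 The Tradeoff Is Optimal for First-Order Methods

One might hope to solve tree programs with $n\,\mathrm{polylog}(n)$ queries while keeping polylogarithmic space. We show that this is impossible if the local functions are black boxes.

An *$S$-bit first-order method* keeps a state of $S$ bits between queries. It knows the tree and the step number, and it has free access to a random string. In each step it chooses a node $v$ and a point, receives the value and a subgradient of $g_v$, and updates its state. Its computation is unrestricted. Its last query must be to the root, and it *succeeds* if the values in that query extend to a point with $F\le\min F+\epsilon$. Amortized Decomposition is such a method, since it can keep the values that it prints for the root.

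**Theorem 3.** *For every $d\ge2$ there are an accuracy $\epsilon$ and a distribution over tree programs, with $n=2^{d+1}$ and $k,L=O(d^3)$, that have the following property. For every $S\ge d$, any $S$-bit first-order method that succeeds with probability at least $1/2$ makes at least*
$$2^d\,d^{\,\lfloor d/\lceil\log 2S\rceil\rfloor}$$
*queries in the worst case.*

For fixed $\delta\in(0,1]$ and $S\le d^{1/\delta}$, this is at least $n^{1+\delta-o(1)}$. On the same instances, Theorem 1 achieves $n^{1+\delta+o(1)}$ queries with $d^{O(1/\delta)}$ bits. So space $(\log n)^{\Theta(1/\delta)}$ is both necessary and sufficient.

The proof hides random vectors in the local functions, in the style of classical oracle lower bounds [14]. It then turns a run of the method into a pebbling, using an idea from the analysis of memory-bound functions [6, 15]. Theorem 3 does not cover algorithms that inspect the explicit description of a game.

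## 4 Conclusions

We introduced Amortized Decomposition, which solves zero-sum imperfect-information games in near-linear time with memory polynomial in the size of a public state and the number of bits of precision. Games with small public states can therefore be solved with nearly the resources of depth-first search, whether or not any action can be pruned. Among first-order methods for tree programs, the tradeoff between time and space is optimal up to the constant in the exponent. It remains open whether explicit access to a game allows a better tradeoff, and whether the polynomial factors can be reduced enough for practical use.

## References

[1] M. Blanchard, J. Zhang, and P. Jaillet. Memory-constrained algorithms for convex optimization via recursive cutting-planes. arXiv:2306.10096, 2023.

[2] N. Brown and T. Sandholm. Reduced space and faster convergence in imperfect-information games via regret-based pruning. arXiv:1609.03234, 2016.

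[3] N. Burch, M. Johanson, and M. Bowling. Solving imperfect information games using decomposition. *AAAI*, 2014.

[4] S. Dong, H. Jiang, Y. T. Lee, S. Padmanabhan, and G. Ye. Decomposable non-smooth convex optimization with nearly-linear gradient oracle complexity. *NeurIPS*, 2022.

[5] S. Dong, Y. T. Lee, and G. Ye. A nearly-linear time algorithm for linear programs with small treewidth. *STOC*, 2021.

[6] C. Dwork, M. Naor, and H. Wee. Pebbling and proofs of work. *CRYPTO*, 2005.

[7] U. Feige and J. Kilian. Making games short. *STOC*, 1997.

[8] G. N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. *SIAM Journal on Computing*, 26, 1997.

[9] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[10] L. G. Khachiyan and M. J. Todd. On the complexity of approximating the maximal inscribed ellipsoid for a polytope. *Mathematical Programming*, 61, 1993.

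[11] S. C. Liu, Z. Song, H. Zhang, L. Zhang, and T. Zhou. Space-efficient interior point method, with applications to linear programming and maximum weight bipartite matching. arXiv:2009.06106.

[12] M. Moravčík et al. DeepStack: Expert-level artificial intelligence in heads-up no-limit poker. *Science*, 356, 2017.

[13] A. Nemirovski, S. Onn, and U. G. Rothblum. Accuracy certificates for computational problems with convex structure. *Mathematics of Operations Research*, 35, 2010.

[14] A. Nemirovski and D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.

[15] S. Dziembowski, T. Kazana, and D. Wichs. One-time computable self-erasing functions. *TCC*, 2011.

[16] O. Tammelin, N. Burch, M. Johanson, and M. Bowling. Solving heads-up limit Texas hold'em. *IJCAI*, 2015.

[17] S. P. Tarasov, L. G. Khachiyan, and I. I. Erlikh. The method of inscribed ellipsoids. *Soviet Mathematics Doklady*, 37, 1988.

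[18] B. von Stengel. Efficient computation of behavior strategies. *Games and Economic Behavior*, 14, 1996.

[19] M. Zinkevich, M. Johanson, M. Bowling, and C. Piccione. Regret minimization in games with incomplete information. *NIPS*, 2007.

# Appendix

The appendices contain the supporting lemmas and all proofs.

## A Lemma 1

Lemma 1 is the guarantee of [17] with rounding included. We give a proof for completeness.

**Lemma 1.** *Let $Q\subseteq[-R,R]^D$ be a rational polytope, and let $\gamma\le\rho/(200D)$. In polynomial time one can test whether $Q$ contains an axis-parallel cube of side $\rho$, and find a center of $Q$ if it does. Suppose $Q$ is repeatedly replaced by a subpolytope whose interior excludes the current center. Then no such cube remains after $O(D\log(2RD/\rho))$ replacements.*

*Proof.* Finding a cube $\mathcal C\subseteq Q$ is a linear program. Let $E$ be an inscribed ellipsoid with center $e$ and at least $0.995$ times the maximum volume. Put $\beta=1/(200D)$. The cube $(1-\beta)e+\beta\mathcal C$ has side at least $\gamma$, so it contains a grid point $(1-\beta)e+\beta y$ with $y\in\mathcal C$. This point is the center of $(1-\beta)E+\beta y\subseteq Q$. That ellipsoid has at least $0.995^2>0.99$ times the maximum volume.

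Next let $E,E'\subseteq Q$ be ellipsoids such that the center of $E$ is not interior to $E'$. We claim that $Q$ contains an ellipsoid of volume at least $\sqrt{(9/8)\operatorname{vol}E\operatorname{vol}E'}$.

After an affine map, $E$ is the unit ball $\mathbb B$ and $E'=e'+\Sigma\mathbb B$, where $\Sigma$ is symmetric positive definite and $\|\Sigma^{-1}e'\|\ge1$. Measure volume in units of $\operatorname{vol}\mathbb B$. Let $\lambda$ be the least eigenvalue of $\Sigma$.

If $\lambda\le1/2$, then $Q$ contains $e'/2+\frac12(\mathrm{Id}+\Sigma)\mathbb B$. By the AM–GM inequality on the other eigenvalues, its volume is at least
$$\sqrt{\det\Sigma}\cdot\frac{1+\lambda}{2\sqrt\lambda}\ge\sqrt{(9/8)\det\Sigma}.$$

If $\lambda>1/2$, take any inequality $\langle a,\cdot\rangle\le a_0$ that is valid for $Q$. Then $a_0\ge\|a\|$ and $a_0-\langle a,e'\rangle\ge\|\Sigma a\|$. Multiplying these and completing the square gives
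$$\big(a_0-\langle a,e'\rangle/2\big)^2\ge a^\top\big(\Sigma+e'e'^\top/4\big)a,$$
and $a_0-\langle a,e'\rangle/2\ge0$. So $Q$ contains $e'/2+(\Sigma+e'e'^\top/4)^{1/2}\mathbb B$. The squared volume of this ellipsoid is $\det\Sigma\cdot(1+e'^\top\Sigma^{-1}e'/4)$. Since $e'^\top\Sigma^{-1}e'\ge\lambda>1/2$, the claim follows.

By the claim, each replacement multiplies the maximum inscribed volume by at most $(8/9)/0.99<0.9$. This volume starts at no more than $(R\sqrt D)^D$, and it is at least $(\rho/2)^D$ while a cube remains. ∎

## B Lemma 2

Lemma 2 is a small-space version of standard tree clustering [8].

**Lemma 2.** *A segment $U$ with $|U|\ge2$ can be partitioned into $q\ge2$ pieces, each a single node or a segment smaller than $|U|/m$. The dimension $D$ of $(x,s,y,t)$ is then $O(mk)$, and also $D\le5nk$. The partition takes time $|U|\,\mathrm{poly}(m,k,L)$ and space $\mathrm{poly}(m,k,L)$.*

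*Proof.* Let $j=\lceil|U|/(2m)\rceil$. Mark every $j$-th node of $U$ in preorder. Mark the top node of $U$, and the node of $U$ that has a child outside $U$, if there is one. This gives at most $2m+2$ marks. Then mark the lowest common ancestor of every pair of marked nodes. The resulting set $M$ is closed under lowest common ancestors, and $|M|\le4m+3$.

The pieces are the single nodes of $M$ and the connected components of $U\setminus M$. The top node is a piece by itself, so $q\ge2$.

Let $W$ be a component. Every child of a node of $W$ is in $W$ or is marked. At most one such child is marked, since the lowest common ancestor of two of them would be a marked node of $W$. So $W$ is a segment. It occupies at most two intervals in the preorder of $U$, and neither contains a mark. Hence $|W|\le2(j-1)<|U|/m$.

The top node of each piece is marked or is a child of a marked node. So $q\le(k+1)|M|$, and there are at most $k|M|$ link variables. Each link variable is outer for two pieces, and each outer variable of $U$ is outer for one. Thus $D=O(mk)$. The bound $D\le5nk$ follows from $q\le n$.

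A preorder traversal needs only the current node and a counter, because lookups give parents and children. A lowest common ancestor is found by computing the two depths within $U$ and walking upward. The components are found by traversing from each unmarked child in $U$ of a marked node. Altogether this takes $O(m^2|U|)$ lookups and stores $O(mk)$ names. ∎

## C Lemma 3

Lemma 3 is the main step. It shows that one call per cut is enough, and that errors add across the recursion.

**Lemma 3.** *For every piece $U$ and grid point $\xi$, $\mathrm{Eval}(U,\xi)$ returns an affine function $\ell$ with grid coefficients and slopes in $[-G,G]$, such that*
$$\ell\le f_U\ \text{ on the unit cube},\qquad f_U(\xi)\le\ell(\xi)+(2|U|-1)\eta .$$
*If $|U|\ge2$, it makes $O(mkL)$ recursive calls, and*
$$\sum_if_i(\xi_i(\bar x))\le f_U(\xi)+2|U|\eta. \tag{8}$$
*Outside those calls it uses time $|U|\,\mathrm{poly}(m,k,L)$ and space $\mathrm{poly}(m,k,L)$.*

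*Proof.* All variables are nonnegative, so rounding the coefficients of an affine function down can only lower it. The loss is at most $(2k+1)\gamma\le\eta/4$, and slopes stay in $[-G,G]$. This proves the lemma for single nodes.

We continue by induction on $|U|$. Every function $\ell$ in a list $\Lambda_i$ is at most $nG$ on the unit cube, and is at least $-nG-1$ at its query point. Its slopes are bounded by $G$, so $|\ell|\le B$ on the unit cube.

*Number of calls.* In case (a), the center lies on or beyond the boundary of (2). In case (b), we have $\hat s_i<\langle\hat y_i,\zeta_i\rangle+\hat t_i$, so the center cannot satisfy both constraints in (3). By Lemmas 1 and 2, the loop runs $O(DL)=O(mkL)$ times. Step 1 makes another $q=O(mk)$ calls.

All query points and answers are on the grid, so all coefficients of $Q$, (4) and (5) have $O(L)$ bits. The bounds on time and space follow.

*The two programs nearly agree.* We show that
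$$\overline F-\underline F<\eta/2. \tag{9}$$
Suppose not. Let $x^*$ attain (4), and put $s_i^*=\max_{(\zeta,\ell)\in\Lambda_i}\ell(\xi_i(x^*))$. Then $\sum_is_i^*=\underline F$.

In (5), write each term $G\|\cdot\|_1$ as a maximum of $\langle y_i,\cdot\rangle$ over $\|y_i\|_\infty\le G$, and apply the minimax theorem. This gives vectors $y_i^*$ with entries in $[-G,G]$ such that, for $t_i^*=\min_{(\zeta,\ell)\in\Lambda_i}\big(\ell(\zeta)-\langle y_i^*,\zeta\rangle\big)$,
$$\sum_i\big(\langle y_i^*,\xi_i(x)\rangle+t_i^*\big)\ge\overline F\qquad\text{for every }x. \tag{10}$$

We have $|s_i^*|\le B$ and $|t_i^*|\le2B$. So the point $(x^*,\,s^*+\theta\mathbf 1,\,y^*,\,t^*-\theta\mathbf 1)$ lies in the initial box. Consider any $(x,s,y,t)$ in the box within $\ell_\infty$ distance $\rho$ of this point. Note that $(2kG+1)\rho\le\theta$.

For each $(\zeta,\ell)\in\Lambda_i$,
$$s_i\ge s_i^*+\theta-\rho\ge\ell(\xi_i(x))-2kG\rho+\theta-\rho\ge\ell(\xi_i(x)),$$
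$$\langle y_i,\zeta\rangle+t_i\le\langle y_i^*,\zeta\rangle+t_i^*+2k\rho-\theta+\rho\le\ell(\zeta).$$
So every constraint (3) holds. In each constraint (2), the points $\zeta_i=\xi_i(\hat x)$ come from one common $\hat x$. Hence (10) gives
$$\sum_i\big(\langle y_i,\zeta_i\rangle+t_i\big)\ge\overline F-2q\theta\ge\underline F+2q\theta\ge\sum_is_i ,$$
where the middle step uses $4q\theta\le\eta/2$. So every constraint (2) holds as well.

The points just considered include a cube of side $\rho$, and they all lie in the final $Q$. This contradicts the end of the loop, and (9) follows.

*The returned function.* Each $\ell_i$ lies below $f_i$. By (1), applied at every value of the outer variables, $\ell_0\le f_U$. Also $\ell_0(\xi)=\underline F$. Each outer variable of $U$ is outer for exactly one piece, so the slopes of $\ell_0$ lie in $[-G,G]$. The rounded function $\ell$ therefore satisfies $\ell\le f_U$ and $\ell(\xi)\ge\underline F-\eta/4$.

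Let $(x,\lambda)$ attain (5). The Lipschitz bound, convexity and the induction hypothesis give
$$f_i(\xi_i(x))\le\mathbb E_{\lambda_i}[\ell(\zeta)]+(2|U_i|-1)\eta+G\big\|\xi_i(x)-\mathbb E_{\lambda_i}[\zeta]\big\|_1 .$$
Rounding $x$ to $\bar x$ changes the sum of the left sides by at most $2nkG\gamma\le\eta/4$. Using $q\ge2$ and (9),
$$f_U(\xi)\le\sum_if_i(\xi_i(\bar x))\le\overline F+(2|U|-2)\eta+\eta/4\le\ell(\xi)+(2|U|-1)\eta .$$
Since $\ell(\xi)\le f_U(\xi)$, this also proves (8). ∎

## D Proof of Theorem 1

*Proof.* The whole tree is a segment with no outer variables. By Lemma 3, Eval on it returns a constant within $2n\eta\le\epsilon$ of $\min F$.

Each block $x_v$ is chosen in exactly one call of Solve, namely the call that separates $v$ from its parent. It is passed down unchanged afterward. So the printed values describe one point $x^\circ$.

We claim that the values printed by $\mathrm{Solve}(U,\xi)$ satisfy
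$$\sum_{v\in U}g_v\le f_U(\xi)+2|U|(|U|-1)\eta .$$
For a single node this is an equality. Otherwise, (8) and induction bound the excess by
$$2|U|\eta+\sum_i2|U_i|(|U|-2)\eta=2|U|(|U|-1)\eta .$$
Hence $F(x^\circ)\le\min F+2n^2\eta=\min F+\epsilon$.

For a large enough constant $C$, each call of Eval or Solve makes at most $CmkL$ calls. A call at recursion depth $j$ on more than one node involves at most $n/m^j$ nodes, so $j\le\log_mn$. There are at most $(CmkL)^j$ such calls. Charge calls on single nodes to their callers. The total time is then at most
$$\sum_{0\le j\le\log_mn}(CmkL)^j\,\frac n{m^j}\,\mathrm{poly}(m,k,L)\le n\,(CkL)^{\log_mn}\,\mathrm{poly}(m,k,L).$$
At most $\log n+2=O(L)$ calls are active at once, and each uses $\mathrm{poly}(m,k,L)$ space. ∎

## E Lemma 4

Lemma 4 shows that approximately minimizing (6) solves the game.

**Lemma 4.** *For every $(r,w)$ in the unit cube, the strategy (7) satisfies $u(\sigma_1,\sigma_2)\ge-F(r,w)$ for all $\sigma_2$. Moreover, $\min F=-v^*$.*

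*Proof.* Put $e(h)=|\pi_1^\sigma(h)-r(h)|$, so that $e(\emptyset)=|r(\emptyset)-1|$. If $P(h)\ne1$, then
$$e(h\cdot a)\le e(h)+|r(h\cdot a)-r(h)|.$$
If $P(h)=1$, let $\bar r=\sum_{a'}r(\hat h\cdot a')$. Then $\sigma_1(I(h),a)\,\bar r=r(\hat h\cdot a)$, even when $\bar r=0$. Hence
$$e(h\cdot a)\le e(h)+|r(h)-\bar r|+|r(h\cdot a)-r(\hat h\cdot a)| .$$
Summing along a path uses each term of $V_r$ at most once. So $e(z)\le V_r$ for every $z\in Z$.

It suffices to consider a pure $\sigma_2$. Let $H'$ be the set of histories in which all of Player 2's actions agree with $\sigma_2$. By perfect recall, each $I\in\mathcal I_2$ is contained in $H'$ or is disjoint from it. Telescoping gives
$$w(\emptyset)=\sum_{z\in Z\cap H'}w(z)+\sum_{h\in H'\setminus Z}\Big(w(h)-\sum_{a:\,h\cdot a\in H'}w(h\cdot a)\Big).$$
Group Player 2's histories in the last sum by information set, and compare with $V_w$. We obtain
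$$w(\emptyset)\le\sum_{z\in Z\cap H'}\pi_c(z)u(z)r(z)+V_w\le u(\sigma_1,\sigma_2)+|H|V_r+V_w .$$
This is the first claim, and it implies $F\ge-v^*$ everywhere.

For the reverse inequality, take an equilibrium strategy $\sigma_1^*$ and let $r(h)$ be its reach probabilities. Perfect recall gives $V_r=0$.

Build a counterfactual best response $\sigma_2$ by processing Player 2's information sets in decreasing order of the number of Player 2's earlier actions. At $I$, choose an action minimizing $\sum_{h\in I}\pi_c(h)r(h)u^\sigma(h\cdot a)$. Here $u^\sigma(h)$ is Player 1's expected payoff from $h$ onward under $(\sigma_1^*,\sigma_2)$. This sum depends only on choices already made.

Set $w(h)=\pi_c(h)r(h)u^\sigma(h)\in[0,1]$. Every term of $V_w$ vanishes, so $F=-u(\sigma_1^*,\sigma_2)\le-v^*$. ∎

## F Proof of Theorem 2 and Corollary 1

*Proof.* Add a new root with the zero function above the public tree. The block of a public state $p$ consists of $r(h)$ and $w(h)$ for $h\in p$. Let $g_p$ be the sum of the terms of (6) indexed by a history or information set in $p$, including the terms for $\emptyset$ if $\emptyset\in p$.

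By the definition of a public tree, this is a tree program with $n\le|H|+1$ and $k\le2K+2K^2$. Each $g_p$ is a sum of $O(K^2)$ maxima of explicit affine functions, with coefficients of magnitude at most $|H|$. So we may take $G=|H|^{O(1)}$, and values and subgradients are computable in polynomial time from lookups. The sizes $n$, $K$ and $|H|$ are found by one traversal. The parameter $L$ of the program is at most a constant times that of the game.

Apply Theorem 1 with accuracy $\epsilon/2$. The values printed for $p$ determine (7) at every information set of Player 1 in $p$, so we print those probabilities instead. By Lemma 4, the resulting strategy is $\epsilon/2$-optimal, and the estimate of $-\min F$ is within $\epsilon$ of $v^*$. Repeat with the players exchanged and payoff $1-u$. The bounds of Theorem 2 follow from $(CkL)^{\log_mn}=n^{\log(CkL)/\log m}$, after enlarging $C$.

For the corollary, take $m=\lceil(KL)^{C/\delta}\rceil$ in the first statement and $m=2^{\lceil\sqrt{\log|H|\,\log(KL)}\rceil}$ in the second. ∎

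## G Lemma 5

We first construct the instances for Theorem 3. Lemma 5 then shows that a method with little memory can retain only a few of their hidden vectors.

Take a complete binary tree of height $d$ with top node $o$, and add a root above $o$. Put
$$J=2d^2,\qquad \kappa=\lceil8\ln(600Jn^4)\rceil,\qquad \epsilon=2^{-4J(2d+2)-1}.$$
Each node $v$ of the binary tree owns the *vertices* $(v,j,\downarrow)$ and $(v,j,\uparrow)$ for $1\le j\le J$. They form a directed acyclic graph:

- The predecessors of $(v,j,\downarrow)$ are $(\mathrm{parent}(v),j,\downarrow)$ if $v\ne o$, and $(v,j-1,\uparrow)$ if $j>1$.
- The predecessors of $(v,j,\uparrow)$ are $(v',j,\uparrow)$ for the two children $v'$ of $v$. If $v$ is a leaf, the only predecessor is $(v,j,\downarrow)$.

Every directed path has at most $J(2d+2)$ vertices.

Each vertex $\alpha$ has an independent uniform *label* $\omega_\alpha\in\{-1,1\}^\kappa$. It also has a vector of variables $X_\alpha\in[-1,1]^\kappa$ in its owner's block, which we identify with the unit cube by rescaling. Define
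$$e_\alpha=1-\frac{\langle\omega_\alpha,X_\alpha\rangle}{\kappa}\in[0,2],\qquad \varphi_\alpha=\Big(e_\alpha-4\sum_{\beta\to\alpha}e_\beta\Big)_+,\qquad F=\sum_\alpha\varphi_\alpha .$$
The term for $(v,j,\uparrow)$ belongs to $g_v$, and the term for $(v,j,\downarrow)$ belongs to $g_{\mathrm{parent}(v)}$. The returned subgradient is the sum of the gradients of the positive terms. Each query contains the vectors of at most $6J$ vertices. Thus $k=6J\kappa=O(d^3)$, $G=O(J)$ and $L=O(d^3)$.

The minimum of $F$ is $0$, attained at $X_\alpha=\omega_\alpha$. If $F\le\epsilon$, then $e_\alpha\le\epsilon+4\sum_{\beta\to\alpha}e_\beta$ for each $\alpha$. Each vertex has at most two predecessors, so induction along the graph gives $e_\alpha\le9^{J(2d+2)}\epsilon\le1/2$.

A query *uses* $\alpha$ if it contains $X_\alpha$ and $e_\alpha\le1/2$. It *opens* $\alpha$ if $\varphi_\alpha$ belongs to the queried function and the query uses every predecessor of $\alpha$. A term of the queried function that is not opened is zero, because one of its predecessors has $e_\beta>1/2$. So the answer is determined by the query, the set of used vertices, and the labels of the used and opened vertices. The last query of a successful run uses $(o,J,\uparrow)$.

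A vertex is *held* at time $t$ if some query after the $t$-th uses or opens it, and the first such query uses it.

**Lemma 5.** *Suppose an $S$-bit first-order method makes at most $T\le n^2$ queries. With probability at least $0.97$, no vertex is held at time $0$, and fewer than $S$ vertices are held at every time.*

*Proof.* Fix the random string, a time $t$ and a state. Run the method from that time and state with uniformly random labels. Call a vertex a *guess* if the first query of this run that uses or opens it uses it. A guess occurs at one of at most $6JT$ positions, each given by a step and a place within that step's query. Order the guesses by position.

Fix an increasing list of $p$ positions. We bound the probability that the first $p$ guesses occur exactly there, using a simulation that exposes labels only when it needs them. At each query it does the following:

1. It goes through the listed positions in the query. At each one, it stops if the label is already exposed. Otherwise it exposes the label and tests whether the vertex is used, stopping if the test fails.
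2. It treats every unexposed vertex as unused. On this assumption it finds the opened vertices, exposes their labels and computes the answer.

If the list is correct, then by induction the simulation agrees with the real run up to the $p$-th guess, and all $p$ tests pass. At each test, the label is independent of everything the simulation has seen. By Hoeffding's inequality, the test passes with conditional probability at most $e^{-\kappa/8}$.

A union bound over lists shows that the probability of at least $p$ guesses is at most $\nu^p$, where
$$\nu=6JTe^{-\kappa/8}\le\frac1{100T}.$$

In the real run, the vertices held at time $t$ are exactly the guesses of the run that starts from the state at time $t$. Taking $p=1$ and the initial state, a vertex is held at time $0$ with probability at most $0.01$. Now take $p=S$ and a union bound over all times and all $2^S$ states. The probability that $S$ vertices are ever held at once is at most $T(2\nu)^S\le0.02$. ∎

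## H Proof of Theorem 3

*Proof.* Put $\mu=\lceil\log2S\rceil$ and $h=\lfloor d/\mu\rfloor$. Since $S\ge d$, the claimed bound $2^dd^h$ is below $n^2$. So we may assume that the method makes at most $n^2$ queries. By Lemma 5, some successful run satisfies both conclusions of that lemma. Fix such a run.

Call a node $v$ *empty* at time $t$ if no vertex owned by a node of $\mathcal T(v)$ is held at time $t$. We prove the following claim by induction on $i$.

> Let $v$ have height $i\mu$ and be empty at time $t$. Suppose $(v,j,\uparrow)$ is opened after $t$, first at time $\tau$. Then at least $2^{i(\mu-1)}\binom{i+j-1}{i}$ queries in $(t,\tau]$ are made to leaves of $\mathcal T(v)$.

For $i=0$, the opening query is itself made to the leaf $v$.

Let $i\ge1$. For a vertex $\alpha$ owned within $\mathcal T(v)$, let $\tau(\alpha)$ be the first time after $t$ at which it is opened. Suppose this time exists, and let $\beta$ be a predecessor of $\alpha$ owned within $\mathcal T(v)$. The query at time $\tau(\alpha)$ uses $\beta$, and $\beta$ is not held at time $t$. So $\beta$ was opened strictly between $t$ and $\tau(\alpha)$. Hence $\tau(\cdot)$ is defined and strictly increasing along every directed path within $\mathcal T(v)$ that ends at $(v,j,\uparrow)$.

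Put $\tau_0=t$, and $\tau_l=\tau(v,l,\uparrow)$ for $1\le l\le j$. Let $v'$ be one of the $2^\mu$ descendants of $v$ at distance $\mu$. There is a directed path from $(v,l,\downarrow)$ down to a leaf below $v'$, and back up through $(v',l,\uparrow)$ to $(v,l,\uparrow)$. If $l>1$, the path can be started at $(v,l-1,\uparrow)$. Therefore
$$\tau_{l-1}<\tau(v',l,\uparrow)<\tau_l .$$

At time $\tau_{l-1}$, fewer than $S\le2^{\mu-1}$ vertices are held. So at least $2^{\mu-1}$ of the nodes $v'$ are empty at that time. Apply the induction hypothesis to each of them, with starting time $\tau_{l-1}$ and vertex $(v',l,\uparrow)$. Different choices of $(l,v')$ count different queries, because their time intervals or their subtrees are disjoint. The total is at least
$$\sum_{l=1}^j2^{\mu-1}\cdot2^{(i-1)(\mu-1)}\binom{i+l-2}{i-1}=2^{i(\mu-1)}\binom{i+j-1}{i},$$
which proves the claim.

Every node is empty at time $0$, and the last query uses $(o,J,\uparrow)$. So that vertex is opened during the run. By the predecessor argument above, so is $(v,J,\uparrow)$ for every node $v$ of the binary tree. Apply the claim to the $2^{d-h\mu}$ nodes of height $h\mu$. If $h=0$, this gives $2^d$ queries. Otherwise it gives at least
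$$2^{d-h}\binom{h+J-1}{h}\ge2^d\Big(\frac J{2h}\Big)^h\ge2^dd^{\,h}$$
queries, since $J=2d^2$ and $h\le d$. ∎
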